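\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Y}{\mathrm Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A short proof of the prime conjugacy growth formula]{A short proof of the prime conjugacy growth formula for groups with contracting elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman and Yang proved that a non-elementary group with a statistically convex-cocompact action and a contracting element has $\asymp e^{\omega n}/n$ conjugacy classes of length at most $n$, where $\omega$ is the critical exponent, and that all but an exponentially small fraction of them are primitive. We give a short proof of their theorem in its full generality. The contracting element is used only to produce a ball which certain broken geodesics with eight sides cannot avoid. The rest is the triangle inequality and counting. No admissible paths, projection complexes or acylindrical actions appear, and the required orbit estimates are proved along the way.
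\end{abstract}

\maketitle

\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

\subsection{Motivation}
Throughout, $G$ is a group acting properly by isometries on a proper geodesic metric space $(\Y,d)$ with a basepoint $o$. We write $|g|=d(o,go)$ and $N(r)=\{g\in G:|g|\le r\}$, which is a finite set. A subset $W\subset G$ has \textit{growth rate}
$$
\omega(W)=\limsup_{r\to\infty}\frac{\log\sharp (W\cap N(r))}{r},
$$
and we abbreviate $\omega=\omega(G)$.

By a theorem of Margulis \cite{Mar}, a closed negatively curved manifold has asymptotically $e^{\omega n}/\omega n$ primitive closed geodesics of length at most $n$. For hyperbolic groups, the same order of growth was found by Coornaert and Knieper \cite{CK1,CK2} for primitive conjugacy classes, and by Antol\'in and Ciobanu \cite{AC} for all classes. Gekhtman and Yang \cite{GY} extended this estimate to statistically convex-cocompact actions with a contracting element. Their theorem covers relatively hyperbolic groups, CAT(0) groups with rank-1 elements, and mapping class groups acting on Teichm\"uller space.

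The proof in \cite{GY} draws on a good deal of theory. It uses admissible paths, purely exponential growth and the growth tightness of barrier-free sets from \cite{Y1}, and the main technical theorem of \cite{Y2}. To control torsion, it uses acylindrical actions on projection complexes \cite{BBF,BBFS,Osin}. More recently, Ding and Yang \cite{DY} showed that the number of conjugacy classes meeting a ball of radius $n$ is comparable to $1/n$ times the size of the ball, for every word metric on a finitely generated acylindrically hyperbolic group. That result concerns word metrics, and their paper is also built on admissible paths and projection complexes.

Our purpose is to prove the theorem of Gekhtman and Yang without quoting any of these results.

\subsection{Statement of main results}
The \textit{stable length} and the \textit{algebraic length} of a conjugacy class $[g]$ are
$$
\tau(g)=\lim_{m\to\infty}\frac{|g^m|}{m},\qquad \ell_o[g]=\min\{|h|:h\in[g]\}.
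$$
An element is \textit{primitive} if it is not of the form $c^m$ with $|m|\ge2$. Contracting elements, and the more restrictive notion of a \textit{strongly primitive} contracting element, are recalled in \S\ref{SSContracting}. Put
$$
\cC(o,n)=\{[g]:\ell_o[g]\le n\},\qquad \cC(n)=\{[g]:0<\tau(g)\le n\}.
$$
Let $\cC'(o,n)$ and $\cC'(n)$ consist of the primitive classes in these sets, or else of the strongly primitive ones. The theorem holds with either reading.

For $0<M_1\le M_2$, an element $g$ belongs to $\cO_{M_1,M_2}$ if some geodesic from $B(o,M_2)$ to $B(go,M_2)$ has no interior point in the $M_1$-neighborhood of $Go$.

\begin{defn}[\cite{Y1}; see also \cite{ACT}]\label{SCC}
The action is \textit{statistically convex-cocompact} (SCC) if $\omega(\cO_{M_1,M_2})<\omega<\infty$ for some $M_1,M_2$.
\end{defn}

\begin{mainthm}[Gekhtman--Yang]
Assume that $G$ is not virtually cyclic, and that its action on $\Y$ is SCC and has a contracting element. Then for every basepoint $o$, the following hold as $n\to\infty$.
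\begin{enumerate}
\item $\displaystyle \sharp\cC(o,n)\asymp\sharp\cC'(o,n)\asymp\frac{e^{\omega n}}{n}$.
\item $\displaystyle \sharp\big(\cC(n)\cap\cC(o,n)\big)\asymp\sharp\big(\cC'(n)\cap\cC(o,n)\big)\asymp\frac{e^{\omega n}}{n}$.
\item The ratios $\displaystyle\frac{\sharp\cC'(o,n)}{\sharp\cC(o,n)}$ and $\displaystyle\frac{\sharp(\cC'(n)\cap\cC(o,n))}{\sharp(\cC(n)\cap\cC(o,n))}$ tend to $1$ exponentially fast.
\end{enumerate}
\end{mainthm}

\begin{rem}
The only facts taken from the literature are those in \S\ref{SSContracting} which are needed to define contracting and strongly primitive elements. We do not address the further results of \cite{GY} on the axes of generic elements, which are not part of this theorem.
\end{rem}

\subsection{Outline of the proof of Main Theorem}
Fix a large $R$. Call $p$ a \textit{$k$-gate} between $x$ and $y$ if no path made of $k$ geodesics joins $x$ to $y$ outside $B(p,R)$. If an endpoint is moved along a geodesic which misses this ball, then $k$ drops by one and $R$ does not change. This rule takes the place of all fellow-traveling estimates.

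\medskip
\paragraph{\textbf{1. Necks.}} A \textit{neck} of $g$ is a point $p$ with $d(p,gp)>2R$ which is a $3$-gate between $g^{-1}p$ and $gp$. A single neck forces $g$ to be contracting. It also gives
$$
d(p,cp)\le\tau(c)+8R
$$
for every $c$ commuting with a nonzero power of $g$ (Proposition \ref{Neck}). This one inequality controls roots, torsion and coincidences among cyclic permutations, and it replaces the projection complex.

\medskip
\paragraph{\textbf{2. Lower bound.}} A definite proportion of the elements of $N(n)$ have $o$ as a neck, and a conjugacy class contains $O(n)$ of them (Proposition \ref{Lower}).

\medskip
\paragraph{\textbf{3. Upper bound.}} For most $g\in N(n)$ there are linearly many $5$-gates between $o$ and $go$ (Proposition \ref{ManyGates}). If $g$ is shortest in its class, these gates are necks (Lemma \ref{Minimal}). Then either $g$ is strongly primitive and the necks give linearly many conjugates in $N(n+2R)$, or $[g]$ is determined, up to $O(n)$ choices, by an element of length at most $n/2+8R$. As only shortest representatives are counted, the genericity theorem of \cite{Y2} is not needed.

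\medskip
\paragraph{\textbf{Sources of the ideas.}} Obtaining the factor $1/n$ from cyclic permutations is the method of \cite{CK1,CK2}, and the overall plan of the count is that of \cite{GY}. Lemma \ref{Extension} is a version of Yang's extension lemma \cite{Y1}, which goes back to Arzhantseva and Lysenok \cite{AL}. Lemmas \ref{PEG} and \ref{GateFree} reprove what we need from \cite{Y1}, by sub- and supermultiplicativity arguments of the kind used there and in \cite{DPPS}. Proposition \ref{ManyGates} is the counterpart of \cite[Theorem 5.2]{GY}. A $3$-gate is close to Zbinden's notion of a thin segment, defined by geodesic quadrangles \cite{Zb}. Another local criterion for contraction is due to Sisto and Zalloum \cite{SZ}. The half-spaces in \S\ref{SecNeck} are the classical ones of Dirichlet; see Karlsson \cite{Ka} for their use in general metric spaces.

\medskip
\paragraph{\textbf{Structure of the paper.}} Gates are produced in \S\ref{SecPrelim}, and necks are studied in \S\ref{SecNeck}. The SCC hypothesis first enters in \S\ref{SecLower}, which contains the lower bound. In \S\ref{SecTight} we show that most elements have many gates, and \S\ref{SecEnd} finishes the proof.

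\section{Preliminaries}\label{SecPrelim}

\subsection{Notations and conventions}
The hypotheses of the Main Theorem are in force from now on. Balls and neighborhoods are closed, and $[x,y]$ stands for a geodesic from $x$ to $y$, possibly constant. We write $a\prec b$ or $a=O(b)$ if $a\le Kb$ for a constant $K$ depending only on the action and on $o$, and $a\asymp b$ if $a\prec b\prec a$. Stable length can be computed from any point, so $\tau(g)\le d(x,gx)$ for all $x\in\Y$.

We shall use two forms of the triangle inequality. If $[x,y]$ meets $B(p,r)$, then
\begin{equation}\label{T1}
d(x,p)+d(p,y)-2r\le d(x,y)\le d(x,p)+d(p,y).
\end{equation}
If it also meets $B(q,r)$, then
\begin{equation}\label{T2}
d(p,q)\le |d(x,p)-d(x,q)|+4r.
\end{equation}

\subsection{Contracting property}\label{SSContracting}
A closed set $X\subset\Y$ is \textit{$C$-contracting} if every geodesic $\gamma$ with $d(\gamma,X)>C$ has nearest point projection to $X$ of diameter at most $C$. An element $g$ is \textit{contracting} if $\tau(g)>0$ and some (equivalently, every) orbit of $\langle g\rangle$ is $C$-contracting for some $C$.

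For such an element, $\langle g\rangle$ has finite index in the group
$$
E^+(g)=\{c\in G: cg^m=g^mc\text{ for some }m\ge1\},
$$
and there is an epimorphism $\phi:E^+(g)\to\mathbb Z$ with finite kernel; see \cite[Lemma 2.11]{Y1} and \cite[\S2.2]{GY}. One calls $g$ \textit{strongly primitive} if $\phi(g)=\pm1$. All roots of $g$ lie in $E^+(g)$, so this implies that $g$ is primitive. Each $c\in E^+(g)$ has a positive power in $\langle g\rangle$, whence
\begin{equation}\label{TauPhi}
\tau(c)=\frac{|\phi(c)|}{|\phi(g)|}\,\tau(g).
\end{equation}

Fix a contracting element $f$, with $X=\langle f\rangle o$ being $C$-contracting. Choose $\pi:\Y\to\mathbb Z$ so that $\bar x:=f^{\pi(x)}o$ is a point of $X$ nearest to $x$. Since $\langle f\rangle$ acts freely, we can arrange that $\pi(fx)=\pi(x)+1$. Note that $\pi(o)=0$ and $|i|\tau(f)\le|f^i|\le|i||f|$. The next lemma is standard.

\begin{lem}\label{Crossing}
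There is an integer $\delta\ge1$ such that, if $\pi(y)-\pi(x)\ge\delta$ and $j$ is an integer with $\pi(x)\le j\le\pi(y)$, then every geodesic $[x,y]$ meets $B(f^jo,\delta)$.
\end{lem}

\begin{proof}
Choose $u,u'\in[x,y]$ with $d(u,u')\le1$ and $\pi(u)\le j\le\pi(u')$. Either $d([u,u'],X)>C$, or both points are within $C+1$ of $X$. In both cases $d(\bar u,\bar u')\le2C+3$, so
$$
d(\bar u,f^jo)\le C':=(2C+3)|f|/\tau(f).
$$
Take $\delta>\max\{C/\tau(f),\,2C+1+C'\}$. Then $d(\bar x,\bar y)>C$, so $[x,y]$ comes within $C$ of $X$. Among the points $w\in[x,y]$ with $d(w,X)\le C+1$, take one closest to $u$. Either $w=u$, or the subsegment from $u$ to $w$ has distance $C+1$ from $X$. Thus $d(\bar w,\bar u)\le C$, and $d(w,f^jo)\le2C+1+C'$.
\end{proof}

\subsection{Gates}

\begin{defn}
Given $R>0$ and $k\ge1$, a point $p$ is a \textit{$k$-gate} between $x$ and $y$ if every concatenation of at most $k$ geodesics from $x$ to $y$ meets $B(p,R)$.
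\end{defn}

This notion is symmetric in $x,y$ and invariant under isometries. Appending a side to a path gives the following rule.

\medskip
\noindent\textbf{Moving rule.} \textit{If $p$ is a $(k+1)$-gate between $x$ and $y$, and some geodesic $[y,y']$ misses $B(p,R)$, then $p$ is a $k$-gate between $x$ and $y'$.}
\medskip

The geodesic $[y,y']$ certainly misses $B(p,R)$ if one of its endpoints is farther than $d(y,y')+R$ from $p$.

\begin{lem}[Extension]\label{Extension}
There exist $R\ge1$ and a set $F\subset N(R)$ with $\sharp F\le4$ such that, for all $x,y\in\Y$, there is $a\in F$ for which $o$ is an $8$-gate between $x$ and $ay$.
\end{lem}

\begin{proof}
As $G$ is not virtually cyclic, there exists $b\notin E^+(f)$. The elements $f^{-j}bf^j$ are pairwise distinct. By properness, there is an integer $J\ge\delta+|\pi(bo)|$ with
$$
|f^{-j}bf^j|>|b|+4\delta\quad\text{for }j=\pm J.
$$
For no point $z$ are both $\pi(z)$ and $\pi(bz)$ at least $J$. Otherwise Lemma \ref{Crossing}, applied to $[o,z]$ and to $b[o,z]$, shows that $[o,z]$ passes within $\delta$ of both $f^Jo$ and $b^{-1}f^Jo$. The distances from $o$ to these two points differ by at most $|b|$. So \eqref{T2} gives $|f^{-J}bf^J|\le|b|+4\delta$, a contradiction. In the same way, $\pi(z)$ and $\pi(bz)$ are not both at most $-J$.

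Given $x,y$, we can therefore choose $b_1,b_2\in\{1,b\}$ with $\pi(b_1x)\le J$ and $\pi(b_2y)\ge-J$. Set
$$
m=2J+8\delta,\qquad a=b_1^{-1}f^mb_2,\qquad R=2|b|+m|f|+\delta,
$$
and let $F$ be the set of possible values of $a$. Take a concatenation of eight geodesics from $x$ to $ay$, and let $z_0,\dots,z_8$ be the vertices of its translate by $b_1$. Then $\pi(z_0)\le J$ and $\pi(z_8)\ge J+8\delta$. Let $i\ge1$ be the least index with $\pi(z_i)\ge J+i\delta$. For $j=J+(i-1)\delta$ we have $\pi(z_{i-1})\le j\le\pi(z_i)-\delta$, so the $i$-th side meets $B(f^jo,\delta)$. Hence the original path meets $B(b_1^{-1}f^jo,\delta)\subset B(o,R)$.
\end{proof}

We fix $R$ and $F$ for the rest of the paper. The contracting property of $f$ will not be used again.

\section{Necks and stable length of contracting elements}\label{SecNeck}

\subsection{Necks}

\begin{defn}
A point $p\in\Y$ is a \textit{neck} of $g\in G$ if $d(p,gp)>2R$ and $p$ is a $3$-gate between $g^{-1}p$ and $gp$.
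\end{defn}

Note that $to$ is a neck of $g$ if and only if $o$ is a neck of $t^{-1}gt$.

\begin{prop}\label{Neck}
Let $p$ be a neck of $g$.
\begin{enumerate}
\item The element $g$ is contracting, and $\tau(g)\ge d(p,gp)-2R$.
\item For each $x\in\Y$ there is $m_0$ such that every geodesic $[g^{-i}x,g^jx]$ with $i,j\ge m_0$ meets $B(p,R)$.
\item Every $c\in E^+(g)$ satisfies $d(p,cp)\le\tau(c)+8R$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $p_i=g^ip$ and $\ell=d(p,gp)$, and consider the half-spaces
$$
H_i^{\pm}=\{x\in\Y: d(x,p_{i\pm1})\le d(x,p_i)\}.
$$
A point of $H_i^\pm$ has distance at least $\ell/2>R$ from $p_i$, and a geodesic from this point to $p_{i\pm1}$ stays in $H_i^\pm$. Applying the gate property to the path $[p_{i-1},x][x,y][y,p_{i+1}]$, we see that
\begin{equation}\label{Through}
\text{every geodesic from $x\in H_i^-$ to $y\in H_i^+$ meets $B(p_i,R)$.}
\end{equation}
Taking $x=p_{i-1}$ and using \eqref{T1}, we obtain
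$$
d(p_{i-1},y)\ge d(p_i,y)+\ell-2R\quad\text{for all }y\in H_i^+.
$$
In particular $H_i^+\subset H_{i-1}^+$, and symmetrically $H_i^-\subset H_{i+1}^-$. Thus $p_j\in H_i^+$ for all $i<j$, and the last inequality gives $d(p_0,p_j)\ge j(\ell-2R)$ for $j\ge1$. Hence $\tau(g)\ge\ell-2R>0$.

Every $x\in\Y$ has a nearest point $p_j$ in $\langle g\rangle p$. Then $x\in H_{j-1}^+\cap H_{j+1}^-$, and so
\begin{equation}\label{Sides}
x\in H_i^+\text{ for all }i<j,\qquad x\in H_i^-\text{ for all }i>j.
\end{equation}

(1). Suppose that two points of a geodesic have nearest points $p_j$ and $p_k$ with $k\ge j+2$. By \eqref{Through} and \eqref{Sides}, the geodesic meets $B(p_{j+1},R)$. So a geodesic at distance more than $R$ from $\langle g\rangle p$ has projection of diameter at most $\ell$, and $\langle g\rangle p$ is $\ell$-contracting.

(2). If $p_j$ is nearest to $x$, then $p_{j+m}$ is nearest to $g^mx$. So for fixed $x$ and $i$,
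\begin{equation}\label{Eventually}
g^{m}x\in H_i^+\quad\text{and}\quad g^{-m}x\in H_i^-\quad\text{for all large }m.
\end{equation}
Now apply \eqref{Through} with $i=0$.

(3). Let $\beta(x)=d(x,cp)-d(x,p)$. By \eqref{Sides}, we can fix $i$ with $p,cp\in H_i^+$. For $x\in H_i^-$, \eqref{Through} and \eqref{T1} give $|\beta(x)-\beta(p_i)|\le2R$. Thus any two values of $\beta$ on $H_i^-$ differ by at most $4R$.

Fix $k\ge1$, and let $u=g^{-m}p$, where $g^m$ commutes with $c$ and $m$ is large. By \eqref{Eventually}, the points $c^{-j}u=g^{-m}c^{-j}p$ with $0\le j<k$ all lie in $H_i^-$. By assertion (2) for $x=p$ and $x=c^{-1}p$, a geodesic $[u,g^mp]$ and its translate by $c^{-1}$ both meet $B(p,R)$. So $[u,g^mp]$ meets $B(p,R)$ and $B(cp,R)$, and \eqref{T2} yields $|\beta(u)|\ge d(p,cp)-4R$. Since $\beta(c^{-j}u)=d(u,c^{j+1}p)-d(u,c^jp)$, we conclude that
$$
d(p,c^kp)\ge\Big|\sum_{j=0}^{k-1}\beta(c^{-j}u)\Big|\ge k\big(|\beta(u)|-4R\big)\ge k\big(d(p,cp)-8R\big).
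$$
Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Minimal representatives}
We call $g$ \textit{minimal} if $|g|=\ell_o[g]$. Equivalently, $d(p,gp)\ge|g|$ for all $p\in Go$.

\begin{lem}\label{Minimal}
Let $g$ be minimal, and let $p\in Go$ be a $5$-gate between $o$ and $go$ at distance more than $2R$ from both. Then $p$ is a neck of $g$, and
$$
d(p,gp)\le|g|+2R,\qquad \tau(g)\ge|g|-2R.
$$
\end{lem}

\begin{proof}
Put $\lambda=d(o,p)=d(go,gp)$ and $\mu=d(p,go)=d(g^{-1}p,o)$. By minimality and \eqref{T1},
$$
2R<\lambda+\mu-2R\le|g|\le d(p,gp)\le\lambda+\mu\le|g|+2R.
$$
If $[go,gp]$ met $B(p,R)$, then \eqref{T1} would give
$$
d(p,gp)\le\lambda-\mu+2R<\lambda+\mu-2R,
$$
which is false. Exchanging $\lambda$ and $\mu$ shows that $[o,g^{-1}p]$ misses $B(p,R)$ too. By the moving rule, used twice, $p$ is a $3$-gate between $g^{-1}p$ and $gp$. The bound on $\tau(g)$ follows from Proposition \ref{Neck}(1).
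\end{proof}

\section{Lower bound on conjugacy classes}\label{SecLower}

With $M_1,M_2$ as in Definition \ref{SCC}, set
$$
M=M_2,\qquad \cO=\cO_{M_1,M_2}\cup N(2M),\qquad D=2M+10R.
$$
We count orbit points by two operations, gluing and cutting. Both are used again in \S\ref{SecTight}.

\subsection{Gluing}
For $v,h\in G$, choose $a\in F$ by applying Lemma \ref{Extension} to $x=v^{-1}o$ and $y=ho$, and define $v*h=vah$. If $g=v*h$, then $|g|\le|v|+|h|+R$, and $vo$ is an $8$-gate between $o$ and $go$. With $\kappa=4\cdot\sharp N(D+4R)$, we have for all $g$ and $r$
\begin{equation}\label{Fibre}
\sharp\{(v,h): v*h=g,\ r\le|v|\le r+D\}\le\kappa.
\end{equation}
Indeed, the points $vo$ in question are within $D+4R$ of one another by \eqref{T2}, and $h$ is determined by $g$, $v$ and $a$.

For $r\ge0$, let $A(r)=\{g:r-1<|g|\le r\}$. By \eqref{Fibre}, we have $\sharp A(r)\cdot\sharp N(m)\le\kappa\cdot\sharp N(m+r+R)$ for all $m\ge0$. Iterating gives $(\sharp A(r)/\kappa)^j\le\sharp N(j(r+R))$, and letting $j\to\infty$ gives
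$$
\sharp A(r)\le\kappa e^{\omega(r+R)}.
$$
It follows that $\omega>0$. Otherwise $\sharp N(r)$ would grow at most linearly, whereas each of the infinitely many cosets $h\langle f\rangle$ has at least $(r-|h|)/|f|$ elements in $N(r)$.

We may thus fix $s>0$ with $\omega(\cO)<s<\omega$. For $W\subset G$, put
$$
Z_W(r)=\sum_{g\in W\cap N(r)}e^{-s|g|}.
$$
Summing over annuli, we obtain for $r\ge0$
\begin{equation}\label{Upper}
\sharp N(r)\prec e^{\omega r},\qquad Z_G(r)\prec e^{(\omega-s)r}.
\end{equation}

\subsection{Cutting}\label{SSCut}
Let $L>0$, let $k\ge1$ be an integer, and let $g\in N(kL)$. Divide $[o,go]$ into consecutive closed segments $\alpha_1,\dots,\alpha_k$ of length at most $L$. Let $I$ be the set of $i$ for which $\alpha_i$ meets the $M$-neighborhood of $Go$; it contains $1$ and $k$. For $i\in I$, let $x_i,y_i$ be the first and last points of $\alpha_i$ in this neighborhood. Choose $g_i,h_i\in G$ with
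$$
d(g_io,x_i)\le M,\qquad d(h_io,y_i)\le M,\qquad g_1=1,\qquad h_k=g.
$$
Put $v_i=g_i^{-1}h_i$ for $i\in I$, and $u_i=h_i^{-1}g_j$ when $j$ is the successor of $i$ in $I$. Then $u_i\in\cO$, since the subsegment from $y_i$ to $x_j$ has no interior point within $M$ of $Go$. Set all remaining $v_i,u_i$ equal to $1$. We have obtained a factorization
$$
g=v_1u_1\cdots v_ku_k,\qquad |v_i|\le L+2M,\qquad u_i\in\cO,
$$
with $\sum_i(|v_i|+|u_i|)\le k(L+4M)$. Given $k$ and $L$, we fix one such factorization for each $g$.

The constant $\Lambda=e^{4sM}\sum_{u\in\cO}e^{-s|u|}$ is finite because $s>\omega(\cO)$. This is all that is needed from the gap in Definition \ref{SCC}. Each $g$ is determined by its factors, and these satisfy $1\le\prod_ie^{s(L+4M-|v_i|-|u_i|)}$. Summing over all possible factors, we find for any $W_1,\dots,W_k\subset G$ that
\begin{equation}\label{Product}
\sharp\{g\in N(kL): v_i\in W_i\text{ for all }i\}\le\prod_{i=1}^k\Lambda e^{sL}Z_{W_i}(L+2M).
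\end{equation}

\begin{lem}[Purely exponential growth]\label{PEG}
We have $\sharp N(r)\asymp e^{\omega r}$ for $r\ge0$.
\end{lem}

\begin{proof}
Take all $W_i=G$ in \eqref{Product}, extract $k$-th roots and let $k\to\infty$. This gives $e^{\omega L}\le\Lambda e^{sL}Z_G(L+2M)$ for every $L>0$, so $Z_G(r)\succ e^{(\omega-s)r}$. By \eqref{Upper}, there is then a constant $T$ such that $Z_G(r-T)\le Z_G(r)/2$ for all $r\ge T$. For these $r$,
$$
e^{-s(r-T)}\,\sharp N(r)\ge Z_G(r)-Z_G(r-T)\succ e^{(\omega-s)r}.
$$
This proves the lower bound, which is trivial for $r<T$. The upper bound is \eqref{Upper}.
\end{proof}

\subsection{Elements with a neck at the basepoint}

\begin{prop}[Lower bound]\label{Lower}
For large $n$, we have $\sharp\cC(o,n)\succ e^{\omega n}/n$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the set of elements of $N(n)$ having $o$ as a neck. Given $h$ with $3R<|h|\le n-R$, choose $a\in F$ so that $o$ is an $8$-gate between $h^{-1}o$ and $aho$. Since $d(h^{-1}o,(ah)^{-1}o)\le R$, the moving rule makes $o$ a $7$-gate between $(ah)^{-1}o$ and $aho$. Also $2R<|ah|\le n$, so $ah\in\mathcal N$. The map $h\mapsto ah$ is at most four-to-one, and Lemma \ref{PEG} gives $\sharp\mathcal N\succ e^{\omega n}$ for large $n$.

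It remains to show that the class of any $g\in\mathcal N$ has $O(n)$ elements in $\mathcal N$. List them without repetition as $t_j^{-1}gt_j$, where $1\le j\le r$. Each $t_jo$ is a neck of $g$. Choose $m_0$ satisfying Proposition \ref{Neck}(2) for $x=o$ and all these necks. For $m>m_0$, a geodesic $\alpha=[g^{-m}o,g^mo]$ then passes within $R$ of $g^it_jo$ whenever $|i|\le m-m_0$ and $1\le j\le r$. The elements $g^it_j$ are pairwise distinct.

On the other hand, $\alpha$ is a union of at most $2mn+1$ segments of length at most $1$. For each segment, at most $\sharp N(2R+1)$ elements send $o$ into its $R$-neighborhood. Therefore
$$
2(m-m_0)\,r\le(2mn+1)\cdot\sharp N(2R+1).
$$
Letting $m\to\infty$ gives $r\le n\cdot\sharp N(2R+1)$.
\end{proof}

\section{Growth tightness of elements with few gates}\label{SecTight}

\subsection{Gate-free elements}
Let $\cV$ be the set of $v\in G$ for which no point of $Go$, at distance more than $D$ from both $o$ and $vo$, is a $7$-gate between $o$ and $vo$. Note that $1\in\cV$.

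\begin{lem}\label{GateFree}
We have $e^{-(\omega-s)r}Z_{\cV}(r)\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
Suppose that $g=v*h=v'*h'$, where $|v|>D$ and $|v'|>|v|+D$. By \eqref{T1},
$$
d(go,v'o)\le|g|-|v'|+2R<|g|-|v|-R\le d(go,vo)-R.
$$
By the moving rule, the $8$-gate $vo$ between $o$ and $go$ is a $7$-gate between $o$ and $v'o$. It is farther than $D$ from both of these points, so $v'\notin\cV$.

In view of \eqref{Fibre}, the map $(v,h)\mapsto v*h$ is therefore at most $\kappa$-to-one on $(\cV\setminus N(D))\times G$. Hence, for all $n$,
$$
\sum_{v\in\cV,\ D<|v|\le n}\sharp N(n-|v|)\le\kappa\cdot\sharp N(n+R).
$$
By Lemma \ref{PEG}, this implies $\sum_{v\in\cV}e^{-\omega|v|}<\infty$. Now apply dominated convergence to
\[
e^{-(\omega-s)r}Z_\cV(r)=\sum_{v\in\cV\cap N(r)}e^{-\omega|v|}\,e^{-(\omega-s)(r-|v|)}.\qedhere
\]
\end{proof}

\subsection{Linearly many gates}
By Lemma \ref{GateFree} and \eqref{Upper}, we can fix $L>2/\omega$ so large that
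\begin{equation}\label{ChoiceL}
2\Lambda e^{sL}\sqrt{Z_\cV(L+2M)\,Z_G(L+2M)}\le e^{\omega L-1}.
\end{equation}

\begin{defn}
Let $n\ge1$. An element $g\in N(n)$ is \textit{$n$-good} if at least $n/(2L)$ points of $Go$ are $5$-gates between $o$ and $go$, and are at distance more than $8R$ from one another, from $o$ and from $go$.
\end{defn}

\begin{prop}\label{ManyGates}
The number of elements of $N(n)$ which are not $n$-good is $O(e^{(\omega-1/L)n})$.
\end{prop}

\begin{proof}
Let $k=\lceil n/L\rceil$, and factor each $g\in N(n)$ as in \S\ref{SSCut}. First consider those $g$ for which $v_i\in\cV$ for at least $k/2$ indices $i$. There are at most $2^k$ possibilities for the set of these indices. By \eqref{Product}, the inequality $Z_\cV\le Z_G$ and \eqref{ChoiceL}, the number of such $g$ is at most
$$
2^k(\Lambda e^{sL})^k\big(Z_\cV(L+2M)\,Z_G(L+2M)\big)^{k/2}\le e^{(\omega L-1)k}\prec e^{(\omega-1/L)n}.
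$$

We show that every other $g$ is $n$-good. It has at least $n/(2L)$ indices $i$ with $v_i\notin\cV$, and these belong to $I$. For each of them there is a $7$-gate $p_i\in Go$ between $g_io$ and $h_io$, at distance more than $D$ from both. Consider the path $[g_io,x_i][x_i,y_i][y_i,h_io]$, with middle side in $\alpha_i$. It meets $B(p_i,R)$ in a point $z_i$. The outer sides have length at most $M$, so $z_i$ lies on the middle side, and
$$
\min\{d(z_i,x_i),\,d(z_i,y_i)\}>D-M-R=M+9R.
$$
Since the segments $[x_i,y_i]$ occur in order along $[o,go]$, the points $p_i$ are more than $8R$ apart. Moreover,
$$
d(o,p_i)\ge d(o,x_i)+d(x_i,z_i)-R>d(o,g_io)+8R,
$$
and likewise $d(go,p_i)>d(go,h_io)+8R$. So $p_i$ is farther than $8R$ from $o$ and $go$, and two applications of the moving rule make it a $5$-gate between them.
\end{proof}

\section{Upper bound and primitive classes: end of the proof}\label{SecEnd}

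Choose a minimal representative in each conjugacy class, and call a class in $\cC(o,n)$ \textit{good} if its representative $g$ is $n$-good. By Lemma \ref{Minimal}, the gates in the definition of goodness are then necks of $g$. There is at least one of them, so $g$ is contracting and $\tau(g)\ge|g|-2R$. Let $\cP(n)$ be the set of good classes which are strongly primitive.

\begin{lem}\label{Primitive}
We have $\sharp\cP(n)\prec e^{\omega n}/n$.
\end{lem}

\begin{proof}
Let $g$ be the representative of a class in $\cP(n)$, and write its gates as $t_1o,\dots,t_ro$ with $r\ge n/(2L)$. By Lemma \ref{Minimal}, the conjugates $t_i^{-1}gt_i$ lie in $N(n+2R)$. We claim that they are distinct.

If $t_i^{-1}gt_i=t_j^{-1}gt_j$ with $i\ne j$, then $c=t_jt_i^{-1}$ commutes with $g$ and sends $t_io$ to $t_jo$. Both points are within $R$ of $[o,go]$ and farther than $8R$ from its endpoints, so $d(t_io,t_jo)\le|g|-12R$. By Proposition \ref{Neck}(3),
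$$
0<d(t_io,t_jo)-8R\le\tau(c)\le d(t_io,t_jo)\le|g|-12R<\tau(g).
$$
But $|\phi(g)|=1$, so $\tau(c)$ is an integer multiple of $\tau(g)$ by \eqref{TauPhi}. This contradiction proves the claim. Hence $\frac{n}{2L}\cdot\sharp\cP(n)\le\sharp N(n+2R)\prec e^{\omega n}$.
\end{proof}

\begin{lem}\label{NonPrimitive}
The number of good classes in $\cC(o,n)\setminus\cP(n)$ is $O(ne^{\omega n/2})$.
\end{lem}

\begin{proof}
Such a class contains an element $g$ having $o$ as a neck, with $\tau(g)\le n$ and $m:=|\phi(g)|\ge2$. Write $g=c^mw$, where $c,w\in E^+(g)$ satisfy $|\phi(c)|=1$ and $\phi(w)=0$. By \eqref{TauPhi} and Proposition \ref{Neck}(3),
$$
|w|\le8R,\qquad |c^j|\le\frac{jn}{m}+8R\quad\text{for all }j\ge0.
$$
In particular $c\in N(n/2+8R)$. Furthermore, the distinct elements $c^j$ with $0\le j\le m/n$ all lie in $N(8R+1)$, so $m\le n\cdot\sharp N(8R+1)$. There are thus $O(ne^{\omega n/2})$ possibilities for the triple $(c,m,w)$, and the triple determines the class.
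\end{proof}

\begin{proof}[Proof of the Main Theorem]
Distinct classes have distinct representatives, so Proposition \ref{ManyGates} bounds the number of classes in $\cC(o,n)$ which are not good. Since $1/L<\omega/2$, combining it with Lemma \ref{NonPrimitive} gives
$$
\sharp\big(\cC(o,n)\setminus\cP(n)\big)\prec e^{(\omega-1/L)n}.
$$
Together with Proposition \ref{Lower} and Lemma \ref{Primitive}, this shows that for large $n$,
$$
\sharp\cP(n)\asymp\sharp\cC(o,n)\asymp\frac{e^{\omega n}}{n},\qquad 1-\frac{\sharp\cP(n)}{\sharp\cC(o,n)}\prec ne^{-n/L}.
$$
A class $[g]\in\cP(n)$ is strongly primitive, hence primitive, and satisfies $0<\tau(g)\le\ell_o[g]\le n$. So with either reading of $\cC'$, each of the sets
$$
\cC'(o,n),\qquad\cC(n)\cap\cC(o,n),\qquad\cC'(n)\cap\cC(o,n)
$$
contains $\cP(n)$ and is contained in $\cC(o,n)$. Assertions (1), (2) and (3) follow.
\end{proof}

\end{document}
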